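\documentclass[12pt]{amsart}
\usepackage{amssymb,tikz}
\numberwithin{figure}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{{\mathbb Z}}
\def\Sph{{\mathbb S}}
\def\h{{\mathfrak h}}
\def\hS{{\widehat S}}

\begin{document}

\title{Flips, handle twists and Lickorish generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Felikson and Natanzon proved that any two double pants decompositions of a surface which define Heegaard splittings of the 3-sphere are related by flips and handle twists. We give a short proof, in which holes and small genus need no special treatment. It rests on one observation: if a meridian of one handlebody crosses a meridian of the other exactly once, then the Dehn twist along either of them is, up to flips, a single handle twist. All Lickorish generators of the mapping class group are of this kind.
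\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $S$ be an oriented surface of genus $g$ with $n$ holes, and let $\hS$ be the closed surface obtained by capping the holes with disks. Filling every pair of pants of a pants decomposition with a ball, one gets a handlebody bounded by $\hS$. Two pants decompositions, which together form a \emph{double pants decomposition}, thus give a Heegaard splitting of a closed 3-manifold.

Felikson and Natanzon~\cite{FN1} studied two moves on double pants decompositions. A \emph{flip} replaces a curve of one decomposition by a curve crossing it twice. A \emph{handle twist} is available when both decompositions cut off the same one-holed torus, and it twists one of the two curves inside this torus along the other. The purpose of this note is a short proof of their theorem.

\medskip
\noindent
{\bf Main Theorem.}
{\it Suppose that $2g+n>2$. Then any two double pants decompositions of $S$ defining Heegaard splittings of $\Sph^3$ are related by a sequence of flips and handle twists.}
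\medskip

The original argument of~\cite{FN1} contains a mistake, found by Randich and explained in~\cite{FN3}. The proof which replaces it in~\cite{FN3} is the simplest one we know of. It uses the Hatcher--Thurston theorem~\cite{HT} and goes by induction on $g$ and $n$. One takes a path in the curve complex, attaches a handle to each of its vertices, and compares neighbouring handles; for $g=1,2$ the comparison splits into cases, the last of which is settled by drawing a sequence of moves. This gives transitivity on the so-called admissible decompositions. Identifying these with the splittings of $\Sph^3$~\cite[Theorem~2.15]{FN1} requires in addition a theorem of Luo~\cite{Luo} and, implicitly, Waldhausen's theorem~\cite{Wal}.

Our proof has no induction on the surface, no case analysis and no sequence of moves to be checked on a picture. If a meridian of one handlebody crosses a meridian of the other once, then the boundary of a neighbourhood of their union is a commutator, and hence a meridian of both. After some flips it belongs to both pants decompositions, and the Dehn twist along either of the two curves becomes a handle twist. This applies to every Lickorish generator, and the theorem follows.

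Besides elementary surface topology, we quote three classical results: Lickorish's generators for a closed surface, the half-twist generators for a sphere with marked points, and Waldhausen's theorem. The last one cannot be avoided, since the Main Theorem implies it, and it is not needed for the statement proved in~\cite{FN3} (see Section~\ref{sec adm}). Everything we use about flips and handle twists is proved below, including the required cases of the theorems of Hatcher--Thurston and Luo.

Several ingredients are borrowed. Proving connectivity by testing the generators of a group is a standard device, formulated by Putman~\cite{Put}. Proposition~\ref{flips} is a form of Luo's theorem (see~\cite[Theorem~9.2]{Hain} for surfaces with holes), and we prove it by the classical surgery of meridians along waves; compare~\cite{Waj} and the appendix of~\cite{OSS}. The closest precedent for Lemma~\ref{twist} is in~\cite[Section~3]{FN2}, where the twists along the curves of a particular decomposition in genus $2$ are expressed through flips and handle twists. The contribution of this note is the general form of that lemma and the deduction of the Main Theorem from it.

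Section~\ref{sec pants} deals with flips of a single pants decomposition. In Section~\ref{sec double} we pass to double pants decompositions and prove the lemma on Dehn twists. Section~\ref{sec trans} contains the proof of the Main Theorem.

\section{Pants decompositions}
\label{sec pants}

\subsection{Flips and meridians}

Throughout, $S$ is compact and connected, and $2g+n>2$. Replacing holes by marked points would change nothing below. By a \emph{curve} we mean a simple closed curve not contractible in $S$, up to isotopy in $S$. Curves are drawn with as few crossings as possible, and $|c\cap c'|$ is the number of crossings.

\begin{definition}[{\it Pants decomposition}]
A \emph{pants decomposition} is a set of disjoint curves cutting $S$ into spheres with three holes. The components of $\partial S$ are counted among the curves of every pants decomposition.
\end{definition}

Every set of disjoint curves extends to a pants decomposition.

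\begin{definition}[{\it Flip}]
Let $c\in P$ lie between two different pairs of pants of a pants decomposition $P$. A \emph{flip} replaces $c$ by a curve $c'$ which is disjoint from the other curves of $P$ and satisfies $|c\cap c'|=2$. Decompositions related by a sequence of flips are \emph{flip-equivalent}.
\end{definition}

\begin{definition}[{\it Handlebody, meridian}]
Cap each pair of pants of $P$ with three disks, fill the resulting spheres with balls, and identify the two disks belonging to each interior curve of $P$. The result is a handlebody $H(P)$ with boundary $\hS$. A loop in $\hS$ is a \emph{meridian} of $P$ if it is contractible in $H(P)$.
\end{definition}

\begin{definition}[{\it Cut system}]
A \emph{cut system} is a set of $g$ disjoint curves in the interior of $S$ whose complement is connected. It cuts $S$ into a sphere with $2g+n$ holes.
\end{definition}

Every pants decomposition contains a cut system: take the curves corresponding to the edges outside a spanning tree of its dual graph. We record two immediate properties of $H(P)$.

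\begin{itemize}
\item[(H1)] A flip changes neither $H(P)$ nor the set of meridians. Indeed, the two balls adjacent to the flipped curve form one ball, and the flip only divides this ball in another way.

\item[(H2)] The disks bounded by a cut system $A\subset P$ cut $H(P)$ into a ball. So $\pi_1(H(P))$ is free, with one generator for each curve of $A$, and a loop in $\hS$ represents, up to conjugacy, the word listing its signed crossings with $A$. In particular, every curve disjoint from $A$ is a meridian of $P$.
\end{itemize}

\subsection{Spheres with holes}

The following lemma is the genus zero case of the Hatcher--Thurston theorem.

\begin{lemma}
\label{sphere}
All pants decompositions of a sphere with $m\ge 3$ holes are flip-equivalent.
\end{lemma}

\begin{proof}
We may assume $m\ge4$. Shrink the holes to points $p_1,\dots,p_m$ placed in this order on the equator, and regard the $m$ arcs between them as the vertices of an $m$-gon. A diagonal of this polygon, drawn in both hemispheres, gives a curve. A triangulation gives a pants decomposition, which we call \emph{round}, and exchanging the diagonals of a quadrilateral is a flip. Such exchanges turn any triangulation into the fan at a chosen vertex, since one can keep increasing the number of diagonals at this vertex. So all round decompositions lie in one flip-equivalence class $\mathcal R$.

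Let $G$ be the mapping class group of the marked sphere, with permutations of the points allowed. It acts on the set of flip-equivalence classes, and it is generated by the half twists $\sigma_i$ along the arcs $p_ip_{i+1}$, $1\le i<m$ (see~\cite[Theorem~4.5]{Bir}). Some round decomposition contains the curve surrounding the arc $p_ip_{i+1}$, and $\sigma_i$ fixes this decomposition. Hence $G$ preserves $\mathcal R$.

Finally, the dual tree of any pants decomposition can be drawn in the plane, so it is isomorphic to the dual tree of a round one. Realizing this isomorphism on one pair of pants at a time, we get an element of $G$ taking the round decomposition to the given one. Thus $\mathcal R$ contains all decompositions.
\end{proof}

Cutting $S$ along a cut system and applying the lemma, we obtain the following.

\begin{cor}
\label{common}
Two pants decompositions of $S$ containing the same cut system are flip-equivalent.
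\end{cor}

\subsection{Flipping towards given meridians}

\begin{prop}
\label{flips}
Let $C$ be a set of disjoint curves, each of them a meridian of a pants decomposition $P$. Then $P$ is flip-equivalent to a pants decomposition containing $C$.
\end{prop}

\begin{proof}
Choose a cut system $A\subset P$. We use induction on the number $|A\cap C|$ of crossings. If there are none, extend $A\cup C$ to a pants decomposition and apply Corollary~\ref{common}.

Otherwise some $c\in C$ crosses $A$. By (H2), $c$ spells a nonempty word which is trivial in a free group, so two consecutive letters cancel. This means that $c$ contains an arc $\beta$ whose interior misses $A$ and whose ends lie on the same side of the same curve $a\in A$. Cut $S$ along $A$ to obtain a sphere with holes $F$, and let $a^+$ and $a^-$ be the two copies of $a$ in $\partial F$, with $\partial\beta\subset a^+$.

A thin neighbourhood of $a^+\cup\beta$ in $F$ is a pair of pants bounded by $a^+$ and two other circles. Since $F$ is planar, one of these two circles, say $a'$, separates $a^+$ from $a^-$. Regluing $a^+$ to $a^-$ joins the two components of $F\setminus a'$, so $A'=(A\setminus\{a\})\cup\{a'\}$ is again a cut system. The curve $a'$ runs alongside $\beta$, where it misses $C$, and then alongside one of the two open arcs of $a\setminus\partial\beta$, where it has the same crossings with $C$ as this arc. Therefore $|A'\cap C|\le|A\cap C|-2$.

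Extend $A\cup\{a'\}$ to a pants decomposition $P'$. It is flip-equivalent to $P$ by Corollary~\ref{common}, so by (H1) the curves of $C$ are meridians of $P'$. Since $A'\subset P'$, the inductive hypothesis applies to $P'$.
\end{proof}

\section{Double pants decompositions}
\label{sec double}

\subsection{Handle twists}

We write $T_c$ for the Dehn twist along $c$. A \emph{handle} is a torus with one hole.

\begin{definition}[{\it Double pants decomposition}]
A \emph{double pants decomposition} is an ordered pair $DP=(P_a,P_b)$ of pants decompositions of $S$. It defines a Heegaard splitting of the manifold
$$M(DP)=H(P_a)\cup_{\hS}H(P_b).$$
\end{definition}

\begin{definition}[{\it Handle twist}]
Suppose that a curve of $P_a\cap P_b$ bounds a handle $\h$. Then the interior of $\h$ contains exactly one further curve $a\in P_a$ and exactly one further curve $b\in P_b$. A \emph{handle twist} replaces $b$ by $T_a^{\pm1}(b)$, or $a$ by $T_b^{\pm1}(a)$.
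\end{definition}

We write $DP\sim DP'$ if $DP'$ is obtained from $DP$ by a sequence of handle twists and flips of either component. This is an equivalence relation. Homeomorphisms of $S$ take flips to flips and handle twists to handle twists, so they preserve it.

In the last definition, $T_a$ fixes all curves of $DP$ except $b$, and $T_b$ fixes all except $a$. So \emph{a handle twist is the homeomorphism $T_a^{\pm1}$ or $T_b^{\pm1}$ applied to the whole of $DP$}. Together with (H1), this shows that neither move changes $M(DP)$. In particular, the moves act on the set of decompositions with $M(DP)\cong\Sph^3$.

\begin{remark}
In~\cite{FN1} the curves of $DP$ are also required to generate $H_1(S,\Z)$. The quotient of $H_1(S,\Z)$ by their classes is $H_1(M(DP),\Z)$. So the requirement holds automatically when $M(DP)\cong\Sph^3$, and it continues to hold along any sequence of moves.
\end{remark}

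\subsection{Dehn twists along meridians}

\begin{lemma}
\label{twist}
Let $DP=(P_a,P_b)$. Let $a$ and $b$ be curves with $|a\cap b|=1$ such that $a$ is a meridian of $P_a$ and $b$ is a meridian of $P_b$. Then $T_a(DP)\sim DP$ and $T_b(DP)\sim DP$.
\end{lemma}

\begin{proof}
A regular neighbourhood of $a\cup b$ is a handle. Its boundary $d$ is not contractible in $S$, because $S$ is not a closed torus. As $d$ is homotopic to the commutator of $a$ and $b$, it is a meridian of both $P_a$ and $P_b$.

By Proposition~\ref{flips}, flips take $DP$ to some $DP'=(P_a',P_b')$ with $a,d\in P_a'$ and $b,d\in P_b'$. Let $T$ be $T_a$ or $T_b$. Then $T(DP')$ is obtained from $DP'$ by a handle twist. Since $T$ preserves the relation $\sim$, we get
$$DP\sim DP'\sim T(DP')\sim T(DP).\qedhere$$
\end{proof}

\section{Transitivity of flips and handle twists}
\label{sec trans}

\subsection{Two classical theorems}

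Let $g\ge1$, and consider the simple closed curves
$$a_1,\dots,a_g,\qquad b_1,\dots,b_g,\qquad c_1,\dots,c_{g-1}$$
on $\hS$ shown in Fig.~\ref{lick}. The curve $a_i$ crosses $b_i$ once, the curve $c_i$ crosses each of $b_i$ and $b_{i+1}$ once, and there are no other crossings. We call them the \emph{Lickorish curves} and draw them away from the caps, so that they lie in $S$.

\begin{figure}[!h]
\begin{center}
\begin{tikzpicture}
\draw[rounded corners=38pt] (-1.8,-1.5) rectangle (7.8,1.5);
\foreach \x/\k in {0/1,3/2,6/3}{
  \draw (\x,0) circle (0.45);
  \draw[thick,blue] (\x,0) circle (0.8);
  \node at (\x,1.1) {\small $b_{\k}$};
  \draw[thick,red] (\x,-0.45) to[bend left=40] (\x,-1.5);
  \draw[dashed,red] (\x,-0.45) to[bend right=40] (\x,-1.5);
  \node at (\x+0.52,-1.15) {\small $a_{\k}$};
}
\foreach \x/\k in {0/1,3/2}{
  \draw[thick,red] (\x+0.45,0) to[bend left=20] (\x+2.55,0);
  \draw[dashed,red] (\x+0.45,0) to[bend right=20] (\x+2.55,0);
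  \node at (\x+1.5,0.5) {\small $c_{\k}$};
}
\end{tikzpicture}
\caption{The Lickorish curves for $g=3$.}
\label{lick}
\end{center}
\end{figure}

\begin{theorem}[W.~B.~R.~Lickorish~\cite{Lic}; see {\cite[Theorem~4.13]{FM}}]
\label{lickorish}
Every orientation-preserving homeomorphism of the closed surface $\hS$ is isotopic to a product of Dehn twists along the Lickorish curves and their inverses.
\end{theorem}

\begin{theorem}[F.~Waldhausen~\cite{Wal}]
\label{waldhausen}
Every Heegaard splitting $\Sph^3=V\cup W$ of genus $g$ is standard. That is, its surface carries simple closed curves $a_1',\dots,a_g'$ bounding disks in $V$ and $b_1',\dots,b_g'$ bounding disks in $W$, such that $a_i'$ crosses $b_i'$ once and there are no other intersections among these $2g$ curves.
\end{theorem}

\subsection{Proof of the Main Theorem}

For $g=0$ the theorem is Lemma~\ref{sphere}, so let $g\ge1$. Extend the cut systems $A=\{a_1,\dots,a_g\}$ and $B=\{b_1,\dots,b_g\}$ to pants decompositions $P_a^0$ and $P_b^0$, and put $DP_0=(P_a^0,P_b^0)$. Let $\Gamma$ be the group of homeomorphisms of $S$ generated by the twists along the Lickorish curves. We extend its elements to $\hS$ by the identity on the caps. The theorem follows from the next two statements.

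\medskip
\noindent
{\bf Step 1.} {\it $h(DP_0)\sim DP_0$ for every $h\in\Gamma$.}

\smallskip
The curves $b_i$ are meridians of $P_b^0$. The curves $a_i$ and $c_i$ do not cross $A$, so they are meridians of $P_a^0$ by (H2). Lemma~\ref{twist}, applied to the pairs $(a_i,b_i)$ and $(c_i,b_i)$, proves the claim for the generators of $\Gamma$. Since homeomorphisms preserve $\sim$, the elements $h$ with $h(DP_0)\sim DP_0$ form a subgroup, which is therefore all of $\Gamma$.

\medskip
\noindent
{\bf Step 2.} {\it If $M(DP)\cong\Sph^3$, then flips take $DP=(P_a,P_b)$ to $h(DP_0)$ for some $h\in\Gamma$.}

\smallskip
Take the curves $a_i',b_i'\subset\hS$ given by Theorem~\ref{waldhausen} for $V=H(P_a)$ and $W=H(P_b)$. Neighbourhoods of the sets $a_i'\cup b_i'$ are $g$ disjoint handles whose complement in $\hS$ is a sphere with $g$ holes, and the same holds for the sets $a_i\cup b_i$. So an orientation-preserving homeomorphism of $\hS$ takes $a_i$ to $a_i'$ and $b_i$ to $b_i'$ for all $i$. By Theorem~\ref{lickorish}, it is isotopic in $\hS$ to some $h\in\Gamma$.

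Being a meridian depends only on the homotopy class in $\hS$. Hence the cut system $h(A)\subset S$ consists of meridians of $P_a$. By Proposition~\ref{flips}, $P_a$ is flip-equivalent to a decomposition containing $h(A)$, and by Corollary~\ref{common} the latter is flip-equivalent to $h(P_a^0)$. In the same way, $P_b$ is flip-equivalent to $h(P_b^0)$.

\medskip
Thus $DP\sim h(DP_0)\sim DP_0$ whenever $M(DP)\cong\Sph^3$. \qed

\subsection{Admissible decompositions}
\label{sec adm}

In~\cite{FN3}, a double pants decomposition is called \emph{standard} if its two components cut off the same $g$ handles and the two curves inside each handle cross once. It is called \emph{admissible} if flips take it to a standard one.

\begin{remark}
By (H1), an admissible decomposition comes with meridians $a_i',b_i'$ as in Theorem~\ref{waldhausen}, and these form the standard diagram of $\Sph^3$. So Steps 1 and 2 prove transitivity on admissible decompositions without using Waldhausen's theorem. Conversely, $DP_0$ may be chosen standard, and then Step 2 shows that $M(DP)\cong\Sph^3$ implies admissibility. The two formulations of the theorem therefore agree for every $n$.
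\end{remark}

\begin{remark}
Every Heegaard splitting of $\Sph^3$ comes from a double pants decomposition, after making holes if $g\le1$. Flips preserve both handlebodies, and a handle twist changes the splitting by a homeomorphism. So the Main Theorem implies that all splittings of $\Sph^3$ of a given genus are homeomorphic. Any proof of it must therefore quote or reprove Theorem~\ref{waldhausen}.
\end{remark}

\end{document}
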